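\documentclass[fleqn, 11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Rosser sentences and analytic calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PA}{{\sf PA}}
\newcommand{\EA}{{\sf EA}}
\newcommand{\PL}{{\sf PL}}
\newcommand{\LK}{{\sf LK}}
\newcommand{\KD}{{\sf KD}}
\newcommand{\PR}{{\sf Pr}^R}
\newcommand{\Prf}{{\sf Prf}}
\newcommand{\Proof}{{\sf Proof}_U}
\newcommand{\CF}{{\sf CF}}
\newcommand{\Pb}{{\sf P}}
\newcommand{\Hb}{{\sf H}}
\newcommand{\Ord}{{\sf Ord}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
\newcommand{\num}[1]{\overline{#1}}

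\begin{document}

\maketitle

\begin{abstract}
In this paper, we study the uniqueness problem for Rosser sentences in standard proof systems.
Let $T$ be a consistent finitely axiomatized extension of elementary arithmetic, and let proofs be taken from an analytic calculus, such as the cut-free sequent calculus or the tableau calculus, under any elementary G\"odel numbering.
First, we prove that every Rosser sentence of $T$ belongs to an infinite sequence of Rosser sentences which is logically independent over $T$.
Secondly, we prove that the provability logic of the Rosser provability predicate is not normal, and is not even closed under replacement of tautologically equivalent formulas.
For these calculi, this answers negatively a question of Guaspari and Solovay and a question of Kreisel and Takeuti.
Both questions remain open for Hilbert-style calculi.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

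Any two G\"odel sentences of a theory are provably equivalent, since each of them is equivalent to the consistency statement.
In 1979, Guaspari and Solovay \cite{GS79} investigated whether the same is true of Rosser sentences.
They constructed one proof predicate for which it is true and another for which it is false, and they left the question open for the usual proof predicate.
In this paper, we answer the question for the standard analytic calculi over finitely axiomatized theories.
The answer is negative, and it does not depend on the choice of an elementary G\"odel numbering.

Let $\Prf(x, y)$ express that $y$ is a proof of $x$ in a theory $T$.
The associated {\it Rosser provability predicate} $\PR(x)$ says that $x$ has a proof which precedes every proof of the negation of $x$ \cite{Ros36}.
A {\it Rosser sentence} is any sentence $\rho$ such that $T \vdash \rho \leftrightarrow \neg \PR(\gdl{\rho})$.
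These notions refer to the order of proofs.
Under the assumption that $T$ is inconsistent, they therefore depend on which sentences are proved first, and it is hard to extract this information from a given calculus.

The predicates of Guaspari and Solovay avoid the difficulty by rearranging proofs in a self-referential way.
Solovay \cite{Sol03} later stressed that such constructions say nothing about natural proof predicates, and proposed the systems in the textbooks of Kleene and of Shoenfield as test cases.
The problem was still reported as open in 2021 \cite{Agu21}.
Smory\'nski \cite{Smo89} proved uniqueness for a variant of Rosser sentences in which proofs are compared by the amount of induction they use.
As far as we know, the problem had not been settled for any standard calculus with its proofs ordered by their G\"odel numbers.

The situation is similar for the modal principle $({\bf K})$: $\Box(p \to q) \to (\Box p \to \Box q)$, whose validity for Rosser provability was asked about by Kreisel and Takeuti \cite{KT74}.
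It fails for some specially constructed predicates \cite{GS79,Sha91}, and it holds for others, due to Bernardi and Montagna \cite{BM84} and Arai \cite{Ara90}.
Kurahashi \cite{Kur20} constructed a Rosser provability predicate whose provability logic is exactly $\KD$, and in \cite{Kur24} he axiomatized the logic common to all Rosser provability predicates.
For the usual predicate, Montagna \cite{Mon79} refuted the version of $({\bf K})$ which quantifies over all formulas inside the theory (see \cite{Kur19}).
This does not decide $({\bf K})$ itself, which concerns one pair of sentences at a time.

In this paper, we consider a consistent finitely axiomatized theory $T$ containing elementary arithmetic, and proof predicates of $T$ which we call {\it analytic}.
They include those of the cut-free sequent calculus, of tableaux, and of calculi with analytic cut.
In Section \ref{Sec:Ind}, we prove that every Rosser sentence based on an analytic proof predicate belongs to an infinite sequence of Rosser sentences which is logically independent over $T$.
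In Section \ref{Sec:Modal}, we prove that $({\bf K})$ fails for every such predicate.
Thus none of the normal modal logics studied in \cite{Kur20} is the logic of an analytic Rosser predicate of $T$.
In Section \ref{Sec:Cut}, we show that the first theorem becomes false if either finite axiomatizability or the restriction on cuts is dropped from its hypotheses.
We do not settle the problem for the usual Hilbert-style predicate, nor for $\PA$.

The idea of the proof is that different Rosser sentences can be decided at very different times.
Provably in $T$, neither a given Rosser sentence nor its negation has an analytic proof in a certain definable initial segment of the numbers.
On the other hand, a Rosser sentence may contain a valid subformula which does the work of the cut rule.
We show that such a sentence can consistently be decided within that segment, and in either direction.
The first sentence is then still free to take either truth value.

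Several ingredients are known.
Reflection on definable cuts is due to Pudl\'ak \cite{Pud85}, and the shortening of cuts to Solovay.
The simulation of the cut rule by valid hypotheses is a familiar device, and the speed-up which we exploit goes back to Statman \cite{Sta79}.
The auxiliary self-referential sentence in Lemma \ref{Key} is modeled on Pudl\'ak's second incompleteness theorem for cuts \cite{Pud85}.
Rosser-style arguments on definable cuts were used for other purposes by Visser \cite{Vis19}.

\section{Preliminaries}\label{Sec:Pre}

Let $\mathcal{L}_A$ be the language of arithmetic with $0$, $S$, $+$, $\times$ and $\leq$, and let $\EA$ be the theory ${\sf I}\Delta_0 + \exp$.
The numeral $\num{n}$ is $S \cdots S0$.
Let $2_0(x) = x$ and $2_{k+1}(x) = 2^{2_k(x)}$.
We call an $\mathcal{L}_A$-formula {\it elementary} if it is equivalent in $\EA$ to a bounded formula of the language with exponentiation.
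The least number principle for elementary formulas is provable in $\EA$.
We will use the following estimates.
For all $k$, $a$ and $b$, there is a number $c$ such that $\EA$ proves
\begin{equation}\label{Est}
	2_k(x) + a \leq 2_k(x + a) \quad \text{and} \quad 2_k(x + a) + b(x+1)^2 \leq 2_{k+1}(x + c).
\end{equation}

Until the end of Section \ref{Sec:Modal}, $T$ denotes a consistent finitely axiomatized extension of $\EA$.
Its language consists of $\mathcal{L}_A$ and finitely many further predicate symbols, possibly none.
We assume neither soundness nor induction for formulas with the further symbols.
Examples are $\EA$ and ${\sf I}\Sigma_n$ for $n \geq 1$, with any finite axiomatization (see \cite{HP93}).
By Kleene \cite{Kle52}, every consistent recursively enumerable extension of $\EA$ in $\mathcal{L}_A$ has a conservative extension of this kind.
Let $\tau$ be the conjunction of the axioms of $T$, including the equality axioms.

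We use Gentzen's calculus $\LK$ as a reference system.
A sequent $\Gamma \Rightarrow \Delta$ is a pair of finite sets of formulas, the initial sequents are $\theta \Rightarrow \theta$, and weakening is a rule.
Derivations are written in a finite alphabet, and the {\it length} of a derivation is its number of symbols.
The {\it depth} of a formula is the depth of nesting of its connectives and quantifiers.
Let $\CF_x(\Gamma \Rightarrow \Delta)$ be a natural elementary formula saying that $\Gamma \Rightarrow \Delta$ has a cut-free derivation of length at most $x$.
We abbreviate $\CF_x(\tau \Rightarrow \varphi)$ by $\CF_x(\varphi)$, and omit G\"odel corners in such expressions.

We need four known facts.
The first is the cut elimination theorem with its usual bounds (see \cite{Bus98}, \cite[Chapter V, Section 5]{HP93} and \cite{Pud98}).

\begin{fact}\label{CE}\leavevmode
\begin{enumerate}
	\item If $T \vdash \bigwedge \Gamma \to \bigvee \Delta$, then $\tau, \Gamma \Rightarrow \Delta$ has a cut-free derivation.
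	Every logically valid sentence $\varphi$ of predicate logic without equality has a cut-free derivation of ${}\Rightarrow \varphi$.
	\item For each $d$, there is a number $k$ such that $\EA$ proves: ``If a sequent has a derivation of length at most $x$ whose cut formulas have depth at most $d$, then it has a cut-free derivation of length at most $2_k(x)$.''
\end{enumerate}
\end{fact}

For a fixed elementary formula, the usual proof of formalized $\Sigma_1$-completeness produces derivations of elementary length whose cuts have bounded depth.
Together with Fact \ref{CE}.2, this gives the following.

\begin{fact}\label{SC}
For each elementary formula $\delta(x, z)$, there is a number $k$ such that $\EA$ proves: ``For all $x$ and $z$, if $\delta(x, z)$, then $\CF_{2_k(x+z)}(\delta(\num{x}, \num{z}))$.''
\end{fact}

A formula $I(x)$ with no other free variables is a {\it $T$-cut} if $T$ proves that $I$ contains $0$, is closed under successor and is downward closed.
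The conjunction of two $T$-cuts is a $T$-cut.
If $I$ is a $T$-cut, then $T \vdash I(x) \to I(x + \num{c})$ for each number $c$.

\begin{fact}[Solovay; see \cite{HP93,Pud98}]\label{Short}
For each $T$-cut $I$ and each $k$, there is a $T$-cut $J$ such that $T \vdash \forall x(J(x) \to I(2_k(x)))$.
\end{fact}

For $k = 1$, one takes $J(x)$ to be $\forall z(I(z) \to I(z + 2^x))$, and the general case follows by iteration.

\begin{fact}[Pudl\'ak \cite{Pud85}; see also \cite{Vis19}]\label{Ref}
For each sentence $\varphi$, there is a $T$-cut $J$ such that $T \vdash \forall x(J(x) \land \CF_x(\varphi) \to \varphi)$.
\end{fact}

We recall the argument, because it is where finite axiomatizability is essential.
Let $d$ bound the depths of $\tau$ and $\varphi$.
Since $\EA$ can evaluate terms, $T$ has a satisfaction predicate with Tarski's clauses for formulas of depth at most $d$.
Let $J(x)$ say that every cut-free derivation of height at most $x$ which consists of such formulas has an endsequent true under all assignments.
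Each rule preserves truth, so $J$ is a $T$-cut.
By the subformula property, it applies to the cut-free derivations of $\tau \Rightarrow \varphi$, and $T$ proves that $\tau$ is true.

Now we introduce our class of proof predicates.
A formula $\Prf(u, y)$ is {\it single-conclusion} if $\EA \vdash \Prf(u, y) \land \Prf(u', y) \to u = u'$.
We write $\Pb_x(\varphi)$ for $\exists y \leq x\, \Prf(\gdl{\varphi}, y)$.

\begin{defn}\label{Ana}
An elementary single-conclusion formula $\Prf(u, y)$ is an {\it analytic proof predicate of $T$} if it satisfies the following conditions:
\begin{description}
	\item [(A1)] There is a number $k$ such that for each sentence $\varphi$, there is a number $c$ with $\EA \vdash \forall x(\CF_x(\varphi) \to \Pb_{2_k(x + c)}(\varphi))$.
	\item [(A2)] For each sentence $\varphi$, there is a number $k$ with $\EA \vdash \forall x(\Pb_x(\varphi) \to \CF_{2_k(x)}(\varphi))$.
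\end{description}
\end{defn}

In (A1) one number $k$ must work for all sentences, whereas in (A2) it may depend on the sentence.
If $T$ contains ${\sf I}\Sigma_1$, then cut elimination is provable in $T$, and so $T$ proves for each $\varphi$ that $\exists y \Prf(\gdl{\varphi}, y)$ is equivalent to the ordinary provability of $\varphi$.

\begin{exa}
Call a G\"odel numbering of proofs {\it elementary} if proofs can be decoded by elementary functions, and the code and the length of a proof are bounded by elementary functions of each other, provably in $\EA$.
Coding strings by digits or by products of prime powers gives elementary numberings.
We regard the proved sentence as a part of the proof.
Under any elementary numbering, the following calculi have analytic proof predicates.
\begin{enumerate}
	\item Cut-free $\LK$ and its usual variants, Tait's one-sided calculus without cut, and Smullyan's tableaux \cite{Smu68}.
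	The standard translations between these systems increase lengths only elementarily.
	\item $\LK$ with analytic cut, in which every cut formula in a proof of $\varphi$ is an instance of a subformula of $\tau$ or $\varphi$.
	More generally, one may allow all cuts whose depth is bounded by a given elementary function of $\varphi$.
	Here (A1) is immediate, and (A2) follows from Fact \ref{CE}.2.
\end{enumerate}
\end{exa}

Fix an analytic proof predicate $\Prf(u, y)$ of $T$.
For sentences $\alpha$ and $\beta$, let $\alpha \prec_x \beta$ be the elementary formula
\[
	\exists y \leq x\, (\Prf(\gdl{\alpha}, y) \land \forall z \leq y\, \neg \Prf(\gdl{\beta}, z)).
\]
The {\it Rosser provability predicate} $\PR(u)$ of $\Prf$ is $\exists y(\Prf(u, y) \land \forall z \leq y\, \neg \Prf(\dot{\neg} u, z))$, where $\dot{\neg}$ is the function on codes corresponding to negation.
Thus $\PR(\gdl{\varphi})$ is equivalent to $\exists x(\varphi \prec_x \neg \varphi)$.
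A sentence $\rho$ is a {\it Rosser sentence based on $\Prf$} if $T \vdash \rho \leftrightarrow \neg \PR(\gdl{\rho})$.

\begin{prop}\label{Basic}
Let $\alpha$ and $\beta$ be distinct sentences.
\begin{enumerate}
	\item $\EA \vdash \alpha \prec_x \beta \land x \leq y \to \alpha \prec_y \beta$.
	\item $\EA \vdash \Pb_x(\alpha) \lor \Pb_x(\beta) \to \alpha \prec_x \beta \lor \beta \prec_x \alpha$.
	\item $\EA \vdash \Pb_x(\alpha) \land \neg \Pb_x(\beta) \to \alpha \prec_x \beta$.
	\item If $\rho$ is a Rosser sentence and $\{\alpha, \beta\} = \{\rho, \neg \rho\}$, then $T \vdash \beta \prec_x \alpha \to \alpha$.
	\item If $T \vdash \alpha$, then $\EA \vdash \PR(\gdl{\alpha})$.
\end{enumerate}
\end{prop}
\begin{proof}
Clauses 1 and 3 are immediate.
For 2, take the least proof of either sentence. It is not a proof of both.

4. In $T$, $\rho \prec_x \neg \rho$ implies $\PR(\gdl{\rho})$ and hence $\neg \rho$.
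Also $\neg \rho \prec_x \rho$ implies $\neg \PR(\gdl{\rho})$ and hence $\rho$.

5. By Fact \ref{CE}.1 and (A1), $\alpha$ has a proof in the sense of $\Prf$.
By (A2) and the consistency of $T$, $\neg \alpha$ has none.
So $\PR(\gdl{\alpha})$ is equivalent in $\EA$ to a true $\Sigma_1$ sentence.
\end{proof}

Finally, the {\it provability logic} $\PL(\PR)$ consists of the modal formulas which become theorems of $T$ whenever their variables are replaced by sentences and $\Box$ is read as $\PR$.
Following \cite{Kur20}, we call $\PR$ {\it normal} if $\PL(\PR)$ is a normal modal logic.

\section{The independence theorem for Rosser sentences}\label{Sec:Ind}

In this section, we prove our main theorem.

\begin{thm}\label{Main}
Let $T$ be a consistent finitely axiomatized extension of $\EA$, let $\Prf$ be an analytic proof predicate of $T$, and let $\rho_0$ be any Rosser sentence based on $\Prf$.
Then there are Rosser sentences $\rho_1, \rho_2, \ldots$ based on $\Prf$ such that for every $n$ and every choice of $\alpha_i \in \{\rho_i, \neg \rho_i\}$, the theory $T + \alpha_0 + \cdots + \alpha_n$ is consistent.
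In particular, $T \nvdash \rho_i \to \rho_j$ whenever $i \neq j$.
\end{thm}

We first show that no Rosser sentence is decided arbitrarily early.

\begin{lem}\label{Late}
For any Rosser sentence $\rho$ and any $k$, there is a $T$-cut $J$ such that
\[
	T \vdash \forall x \bigl(J(x) \to \neg \Pb_{2_k(x)}(\rho) \land \neg \Pb_{2_k(x)}(\neg \rho) \bigr).
\]
\end{lem}
\begin{proof}
By Fact \ref{Short}, it suffices to treat $k = 0$.
Let $\beta$ be $\rho$ or $\neg \rho$.
By (A2), there is an $l$ such that $\EA \vdash \Pb_x(\beta) \to \CF_{2_l(x)}(\beta)$.
Apply Fact \ref{Short} to $l$ and the $T$-cut which Fact \ref{Ref} provides for $\beta$.
We obtain a $T$-cut $J_\beta$ such that $T \vdash J_\beta(x) \land \Pb_x(\beta) \to \beta$.
Let $J$ be the conjunction of $J_\rho$ and $J_{\neg \rho}$.

We reason in $T$:
Suppose $J(x)$ and $\Pb_x(\rho) \lor \Pb_x(\neg \rho)$.
By Proposition \ref{Basic}.2, we have $\beta \prec_x \alpha$, where $\alpha$ and $\beta$ are $\rho$ and $\neg \rho$ in some order.
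Then $\beta$ holds by the choice of $J$, and $\alpha$ holds by Proposition \ref{Basic}.4.
This is a contradiction.
\end{proof}

A {\it condition} is a finite set of ordered pairs of sentences, which we identify with its code.
Let $\Ord(x, s)$ be an elementary formula saying that $\alpha \prec_x \beta$ for every pair $(\alpha, \beta)$ in $s$.
By Proposition \ref{Basic}.1, it is provably monotone in $x$.
We say that a condition $s$ is {\it possible in} a $T$-cut $I$ if the theory
\[
	T + \exists x(I(x) \land \Ord(x, \num{s}))
\]
is consistent.
The empty condition is possible in every $T$-cut.

The next lemma says that sufficiently early events do not determine the truth value of a Rosser sentence.

\begin{lem}\label{Free}
For any Rosser sentence $\rho$, there is a $T$-cut $I$ with the following property.
If a condition $s$ is possible in $I$, then each of $\rho$ and $\neg \rho$ is consistent with $T + \exists x\, \Ord(x, \num{s})$.
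\end{lem}
\begin{proof}
Let $k_1$ be the number $k$ of (A1).
Let $k_2$ be given by Fact \ref{SC} for the formula $\Ord$, and let $k_3$ be given by Fact \ref{CE}.2 for the depth of $\Ord$.
Put $k = k_1 + k_2 + k_3 + 1$, and let $I$ be the $T$-cut of Lemma \ref{Late} for $\rho$ and $k$.

Suppose that $T + \exists x\, \Ord(x, \num{s})$ proves $\beta$, where $\beta$ is $\rho$ or $\neg \rho$.
Fix a cut-free derivation of $\tau, \Ord(v, \num{s}) \Rightarrow \beta$ in which $v$ is not an eigenvariable.
Below, $c$ and $c'$ are suitable standard numbers.

We reason in $T$:
Suppose $I(x)$ and $\Ord(x, \num{s})$.
Then $\tau \Rightarrow \Ord(\num{x}, \num{s})$ has a cut-free derivation of length at most $2_{k_2}(x + s)$.
Substitute $\num{x}$ for $v$ in the fixed derivation, and join the two derivations by a cut.
By (\ref{Est}), the resulting derivation of $\tau \Rightarrow \beta$ has length at most $2_{k_2+1}(x + c)$.
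Eliminating its only cut and applying (A1), we obtain $\Pb_{2_k(x + c')}(\beta)$.
Since $I(x + c')$ holds, this contradicts the choice of $I$.

Therefore $s$ is not possible in $I$.
\end{proof}

We now prepare Rosser sentences which can be decided early.
Let $\Theta$ be a nonempty finite set of formulas whose free variables are among $x$ and $z$.
For each sentence $\varphi$, define
\[
	L_\Theta :\equiv \bigwedge_{\theta \in \Theta} \forall x \forall z(\theta \lor \neg \theta),
	\qquad
	\varphi^\Theta :\equiv (L_\Theta \to L_\Theta) \to \bigl((L_\Theta \to L_\Theta) \land \varphi \bigr).
\]
The sentence $L_\Theta$ is logically valid, and $\varphi^\Theta$ is tautologically equivalent to $\varphi$.
Nevertheless, cut-free proofs of $\varphi^\Theta$ and of $\neg \varphi^\Theta$ can imitate cuts on instances of formulas in $\Theta$.

\begin{lem}\label{Sim}
The following hold, provably in $\EA$.
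\begin{enumerate}
	\item Let $\theta(x, z) \in \Theta$, and let $m$ and $n$ be any numbers.
	From the sequents $\Gamma \Rightarrow \Delta, \theta(\num{m}, \num{n})$ and $\theta(\num{m}, \num{n}), \Gamma \Rightarrow \Delta$, one can derive $L_\Theta, \Gamma \Rightarrow \Delta$ without cut, by a number of inferences bounded in terms of $\Theta$ alone.
	\item Let $\alpha$ be $\varphi^\Theta$ or $\neg \varphi^\Theta$.
	For some standard $c$, $\CF_x(L_\Theta, \tau \Rightarrow \alpha)$ implies $\CF_{x + c}(\alpha)$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Apply $\neg$-left to the first sequent, and then $\lor$-left to the result and the second sequent.
Two applications of $\forall$-left and some applications of $\land$-left introduce $L_\Theta$.

2. Write $N$ for $L_\Theta \to L_\Theta$, and fix cut-free derivations of ${}\Rightarrow L_\Theta$ and ${}\Rightarrow N$.
From ${}\Rightarrow L_\Theta$ and $L_\Theta, \tau \Rightarrow \alpha$, weakening and $\to$-left give $N, \tau \Rightarrow \alpha$.

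If $\alpha$ is $\varphi^\Theta$, we weaken to $N, \tau \Rightarrow \alpha, N \land \varphi$ and apply $\to$-right.
If $\alpha$ is $\neg \varphi^\Theta$, we obtain $N \land \varphi, \tau \Rightarrow \alpha$ by $\land$-left, then $\varphi^\Theta, \tau \Rightarrow \alpha$ by $\to$-left using ${}\Rightarrow N$, and we apply $\neg$-right.
In both cases the conclusion is $\tau \Rightarrow \alpha$, because sequents consist of sets.
The added part does not depend on the given derivation.
\end{proof}

The following lemma is the heart of the proof.

\begin{lem}\label{Key}
For each $T$-cut $I$, there is a finite set $\Theta$ with the following property.
For any Rosser sentence $\rho$ of the form $\varphi^\Theta$, there is a $T$-cut $J$ such that whenever a condition $s$ is possible in $J$, both $s \cup \{(\rho, \neg \rho)\}$ and $s \cup \{(\neg \rho, \rho)\}$ are possible in $I$.
\end{lem}
\begin{proof}
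Let $D(x, z)$ be an elementary formula expressing the following:
\begin{itemize}
	\item $z$ codes a triple $(s, \beta, \pi)$, where $s$ is a condition, $\beta$ is a sentence, and $\pi$ is a formula with one free variable;
	\item $\Ord(x, s)$ holds;
	\item $\CF_x(\tau, \pi(\num{z}) \Rightarrow {})$ holds.
\end{itemize}
Let $k_0$ be given by Fact \ref{SC} for $D$, let $k_1$ be the number $k$ of (A1), and put
\[
	e(x) = 2_{k_0 + k_1 + 2}(x).
\]
It is important that $D$ and $e$ do not depend on $I$.
By Fact \ref{Short}, take a $T$-cut $I'$ such that $T \vdash I'(x) \to I(e(x))$.
Writing $\beta_z$ for the second component of $z$, we define
\[
	\lambda(z) :\equiv \exists x \bigl(I'(x) \land D(x, z) \land \neg \Pb_{e(x)}(\beta_z) \bigr),
	\qquad
	\Theta = \{I'(x),\ D(x, z),\ \lambda(z)\}.
\]

Let $\rho$ be a Rosser sentence of the form $\varphi^\Theta$.
Let $J$ be the conjunction of $I'$ and the $T$-cut of Lemma \ref{Late} for $\rho$ and $k_0 + k_1 + 2$.
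Let $s$ be a condition, let $\{\alpha, \beta\} = \{\rho, \neg \rho\}$, and suppose that $s \cup \{(\alpha, \beta)\}$ is not possible in $I$.
That is,
\begin{equation}\label{Hyp}
	T \vdash \forall x \bigl(I(x) \land \Ord(x, \num{s}) \to \neg (\alpha \prec_x \beta) \bigr).
\end{equation}
We prove that $s$ is not possible in $J$.

Let $n$ be the code of the triple $(s, \beta, \lambda)$.
We write $\delta(x)$ for $D(x, \num{n})$ and $\lambda_0$ for $\lambda(\num{n})$.
Then
\begin{align}
	\EA & \vdash \delta(x) \leftrightarrow \Ord(x, \num{s}) \land \CF_x(\tau, \lambda_0 \Rightarrow {}), \label{Del} \\
	T & \vdash \lambda_0 \leftrightarrow \exists x \bigl(I'(x) \land \delta(x) \land \neg \Pb_{e(x)}(\beta) \bigr). \label{Lam}
\end{align}

\medskip
\noindent
{\bf Claim 1.} $T \vdash I'(v) \land \delta(v) \to \lambda_0 \lor \alpha$.

\smallskip
We reason in $T$:
Suppose $I'(v)$, $\delta(v)$ and $\neg \lambda_0$.
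By (\ref{Lam}), $\Pb_{e(v)}(\beta)$ holds.
We also have $I(e(v))$, and $\Ord(e(v), \num{s})$ follows from $\delta(v)$ by monotonicity.
By (\ref{Hyp}), $\alpha \prec_{e(v)} \beta$ fails.
Hence $\beta \prec_{e(v)} \alpha$ by Proposition \ref{Basic}.2, and $\alpha$ holds by Proposition \ref{Basic}.4.

\medskip
\noindent
{\bf Claim 2.} For some number $c$, $\EA \vdash \forall x \bigl(\delta(x) \to \Pb_{2_{k_0 + k_1 + 1}(x + c)}(\alpha) \bigr)$.

\smallskip
By Fact \ref{CE}.1 and Claim 1, we can fix cut-free derivations of
\[
	\tau \Rightarrow I'(0), \qquad
	\tau, I'(v) \Rightarrow I'(Sv), \qquad
	\tau, I'(v), \delta(v) \Rightarrow \lambda_0, \alpha,
\]
in which $v$ is not an eigenvariable.
These derivations may be very long, but their lengths are standard numbers.
They affect only the standard constants $b$, $c'$ and $c$ below.

We reason in $\EA$:
Suppose $\delta(x)$.
Then we have cut-free derivations of the following four sequents.
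\begin{enumerate}
	\item[(a)] $L_\Theta, \tau \Rightarrow I'(\num{x})$, of length at most $b(x+1)^2$.
	To obtain it, substitute $\num{i}$ for $v$ in the second fixed derivation for each $i < x$, and attach the results successively to the first one by Lemma \ref{Sim}.1.
	There are $x$ steps, and each adds a number of symbols linear in $x$.
	\item[(b)] $\tau \Rightarrow \delta(\num{x})$, of length at most $2_{k_0}(x + n)$, by the choice of $k_0$.
	\item[(c)] $\tau, I'(\num{x}), \delta(\num{x}) \Rightarrow \lambda_0, \alpha$, of length at most $b(x+1)$, by substitution in the third fixed derivation.
	\item[(d)] $\tau, \lambda_0 \Rightarrow {}$, of length at most $x$, by (\ref{Del}).
\end{enumerate}
The sentences $I'(\num{x})$, $\delta(\num{x})$ and $\lambda_0$ are numerical instances of members of $\Theta$.
So weakenings and three applications of Lemma \ref{Sim}.1 combine these derivations into a cut-free derivation of $L_\Theta, \tau \Rightarrow \alpha$.
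This adds a bounded number of sequents, each of length linear in $x$.
By Lemma \ref{Sim}.2 and (\ref{Est}), we get $\CF_{2_{k_0+1}(x + c')}(\alpha)$.
The claim follows by (A1) and (\ref{Est}).

\medskip
\noindent
{\bf Claim 3.} $T \vdash \neg \lambda_0$.

\smallskip
Take a number $m$ such that $\EA \vdash x \geq \num{m} \to x + \num{c} \leq 2^x$.
We reason in $T + \lambda_0$:
Let $x$ be a witness for the right-hand side of (\ref{Lam}), and suppose $x \geq m$.
Then $\Pb_{e(x)}(\alpha)$ holds by Claim 2.
Since $\neg \Pb_{e(x)}(\beta)$, Proposition \ref{Basic}.3 gives $\alpha \prec_{e(x)} \beta$.
But $I(e(x))$ and $\Ord(e(x), \num{s})$ hold, and this contradicts (\ref{Hyp}).
Hence $x < m$, and so $\CF_{\num{m}}(\tau, \lambda_0 \Rightarrow {})$ holds by (\ref{Del}).

We have shown $T \vdash \lambda_0 \to \CF_{\num{m}}(\tau, \lambda_0 \Rightarrow {})$.
The conclusion of this implication is an elementary sentence.
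If it is false, then $T$ refutes it, and $T \vdash \neg \lambda_0$.
If it is true, then $\tau, \lambda_0 \Rightarrow {}$ is derivable, and again $T \vdash \neg \lambda_0$.
This proves the claim.

\medskip
By Claim 3 and Fact \ref{CE}.1, there is a number $q$ such that $\EA \vdash \CF_{\num{q}}(\tau, \lambda_0 \Rightarrow {})$.
We reason in $T$:
Suppose $J(x)$ and $\Ord(x, \num{s})$, and let $y = x + q$.
Then $J(y)$ holds, and $\delta(y)$ holds by (\ref{Del}).
By the choice of $J$, we have $I'(y)$ and $\neg \Pb_{e(y)}(\beta)$.
Thus $\lambda_0$ holds by (\ref{Lam}), contrary to Claim 3.

Therefore $s$ is not possible in $J$.
\end{proof}

We can now assemble the sequence.

\begin{proof}[Proof of Theorem \ref{Main}]
We define $T$-cuts $I_n$ and Rosser sentences $\rho_n$ for $n \geq 1$.
Let $I_1$ be the $T$-cut of Lemma \ref{Free} for $\rho_0$.
Given $I_n$, let $\Theta_n$ be the set of Lemma \ref{Key} for $I_n$.
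By the fixed point lemma, there is a sentence $\varphi_n$ such that
\[
	T \vdash \varphi_n \leftrightarrow \neg \PR(\gdl{\varphi_n^{\Theta_n}}).
\]
Let $\rho_n$ be $\varphi_n^{\Theta_n}$.
Since $\rho_n$ is tautologically equivalent to $\varphi_n$, it is a Rosser sentence.
Let $I_{n+1}$ be the $T$-cut $J$ which Lemma \ref{Key} provides for $\rho_n$.

Let $\alpha_0, \ldots, \alpha_n$ be as in the theorem, and let $\beta_i$ be the member of $\{\rho_i, \neg \rho_i\}$ other than $\alpha_i$.
For $1 \leq j \leq n+1$, put $s_j = \{(\beta_i, \alpha_i) : j \leq i \leq n\}$.
The condition $s_{n+1}$ is empty, so it is possible in $I_{n+1}$.
By Lemma \ref{Key} and downward induction on $j$, each $s_j$ is possible in $I_j$.
By Lemma \ref{Free}, the theory $T + \exists x\, \Ord(x, \num{s_1}) + \alpha_0$ is consistent.
This theory proves $\alpha_1, \ldots, \alpha_n$ by Proposition \ref{Basic}.4.
\end{proof}

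\begin{rem}
Rosser sentences are also defined in the dual form $T \vdash \rho \leftrightarrow \exists x(\neg \rho \prec_x \rho)$.
Our lemmas use the defining equivalence only through Proposition \ref{Basic}.4, which holds for the dual form as well.
So Theorem \ref{Main} holds for that form, with the same proof.
\end{rem}

\section{Analytic Rosser predicates and normal modal logics}\label{Sec:Modal}

In this section, we prove that the Rosser provability predicate of an analytic proof predicate is never normal.
In fact, it distinguishes tautologically equivalent sentences.
Let $B$ be the modal formula $(q \to q) \to ((q \to q) \land p)$, and note that $p \leftrightarrow B$ is a tautology.

\begin{thm}\label{Modal}
Let $\PR$ be the Rosser provability predicate of an analytic proof predicate of $T$.
For every Rosser sentence $\rho$, there is a finite set $\Theta$ such that
\[
	T \nvdash \PR(\gdl{\rho}) \leftrightarrow \PR(\gdl{\rho^\Theta}).
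\]
Consequently, $\Box p \leftrightarrow \Box B \notin \PL(\PR)$.
\end{thm}
\begin{proof}
Let $I$ be the $T$-cut of Lemma \ref{Free} for $\rho$, and let $\Theta$ be the set of Lemma \ref{Key} for $I$.
Suppose that $T$ proves the displayed equivalence.
Then $\rho^\Theta$ is a Rosser sentence, because it is equivalent to $\rho$.
Applying Lemma \ref{Key} to the empty condition, we see that $\{(\rho^\Theta, \neg \rho^\Theta)\}$ is possible in $I$.
By Lemma \ref{Free}, the theory $T + \rho + \exists x(\rho^\Theta \prec_x \neg \rho^\Theta)$ is consistent.
But this theory proves $\neg \rho^\Theta$ by Proposition \ref{Basic}.4, and hence it proves $\neg \rho$.
This is a contradiction.

The displayed equivalence is the instance of $\Box p \leftrightarrow \Box B$ in which $p$ is $\rho$ and $q$ is $L_\Theta$.
\end{proof}

\begin{cor}\label{Nonnormal}
Let $\PR$ be as in Theorem \ref{Modal}.
\begin{enumerate}
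	\item $\PL(\PR)$ is not closed under the rule $\dfrac{A \leftrightarrow C}{\Box A \leftrightarrow \Box C}$.
	\item There are sentences $\varphi$ and $\psi$ such that $T \vdash \varphi \to \psi$ and $T \nvdash \PR(\gdl{\varphi}) \to \PR(\gdl{\psi})$.
	\item The principle $({\bf K})$ is not in $\PL(\PR)$.
	Thus $\PR$ is not normal, and $\KD \nsubseteq \PL(\PR)$.
\end{enumerate}
\end{cor}
\begin{proof}
Clause 1 is immediate from the theorem.
For 2, take $\rho$ and $\rho^\Theta$ in a suitable order.
For these $\varphi$ and $\psi$, we have $T \vdash \PR(\gdl{\varphi \to \psi})$ by Proposition \ref{Basic}.5.
So the corresponding instance of $({\bf K})$ is not provable, and 3 follows.
\end{proof}

Clause 2 says that the first of the Hilbert--Bernays derivability conditions fails.
Rosser provability predicates satisfying this condition do exist \cite{Ara90,Kur19}.
The corollary shows that, over a finitely axiomatized theory, such a predicate can never be obtained from an analytic calculus by an elementary renumbering of its proofs.

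\section{Calculi with unrestricted cut}\label{Sec:Cut}

In this section, we show that the hypotheses of Theorem \ref{Main} are needed.
Let $U$ be a consistent extension of $\EA$ with an elementary set of axioms.
Let $\Proof(u, y)$ be the usual Hilbert-style proof predicate of $U$, and write $\Hb_x(\varphi)$ for $\exists y \leq x\, \Proof(\gdl{\varphi}, y)$.
We assume as usual that a proper subformula has a smaller code than the whole formula, and that a formula has a code no larger than that of any of its proofs.
The notation $\Pb_x$, $\prec_x$ and $\PR$ makes sense for any elementary single-conclusion formula $\Prf$.

The next proposition is the uniqueness theorem of Guaspari and Solovay \cite{GS79}, with bounds added.
The construction is a variant of theirs.

\begin{prop}\label{GS}
There are an elementary single-conclusion formula $\Prf$ and a number $k$ such that:
\begin{enumerate}
	\item $\EA$ proves that for every sentence $\varphi$ with code $u$ and every $x$, $\Hb_x(\varphi)$ implies $\Pb_{2_k(x+u)}(\varphi)$, and $\Pb_x(\varphi)$ implies $\Hb_{2_k(x+u)}(\varphi)$.
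	\item Any two Rosser sentences of $U$ based on $\Prf$ are equivalent in $U$.
\end{enumerate}
\end{prop}
\begin{proof}
We describe which sentence, if any, is proved by each number in the sense of $\Prf$.
By the fixed point lemma, the description may refer to the code of the resulting formula $\PR$.

Call a sentence $\sigma$ {\it listed at $m$} if $\Hb_m(\sigma \leftrightarrow \neg \PR(\gdl{\sigma}))$.
The {\it critical number}, if it exists, is the least $m$ such that $\Hb_m(\sigma) \lor \Hb_m(\neg \sigma)$ for some $\sigma$ listed at $m$.
Below the critical number, or everywhere if there is none, $\Prf$ agrees with $\Proof$ on sentences.

Suppose that $m$ is critical, and let $\sigma$ be the least sentence witnessing this.
Let $\beta$ be whichever of $\sigma$ and $\neg \sigma$ has the smaller Hilbert-style proof, and let $\alpha$ be the other.
Let $b(m)$ be a nondecreasing elementary bound for the codes of all sentences with code at most $m$ and of their negations.
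The numbers $m, m+1, \ldots$ first prove all sentences with code at most $b(m)$.
They do so in increasing order of codes if $\beta$ is $\sigma$, and in decreasing order if $\beta$ is $\neg \sigma$.
After that, they prove the remaining sentences in increasing order.
This defines an elementary single-conclusion formula $\Prf$.

1. We reason in $\EA$:
Suppose that $m$ is critical.
Then $\beta \prec_{m + b(m)} \alpha$ holds.
Indeed, if $\beta$ has a Hilbert-style proof below $m$, this follows from the choice of $\beta$. Otherwise it follows from the order chosen above.
By formalized $\Sigma_1$-completeness, this fact has a $U$-proof elementarily bounded in $m$.
Since $\sigma$ is listed at $m$, the argument of Proposition \ref{Basic}.4 yields such a proof of $\alpha$.
As $\Hb_m(\beta)$ holds, $U$ is inconsistent, and every sentence with code $u$ has a Hilbert-style proof elementarily bounded in $m + u$.
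Also, every such sentence is proved in the sense of $\Prf$ by a number at most $m + b(m) + u$.
These two bounds give clause 1 when there is a critical number $m \leq x$.
If there is none, then $\Hb_x$ and $\Pb_x$ agree on sentences.

2. By the preceding argument and the consistency of $U$, there is in fact no critical number.
Let $\rho$ and $\rho'$ be Rosser sentences, both listed at $n$.
Then $U$ proves that no number up to $n$ is critical.

We reason in $U$:
If there is no critical number, then neither $\rho$ nor $\rho'$ has a proof, and both $\PR(\gdl{\rho})$ and $\PR(\gdl{\rho'})$ fail.
Suppose that $m$ is critical.
Then $m > n$, and by the minimality of $m$, none of $\rho$, $\neg \rho$, $\rho'$ and $\neg \rho'$ has a proof below $m$.
Their codes are at most $b(m)$.
So $\PR(\gdl{\rho})$ and $\PR(\gdl{\rho'})$ both hold if the chosen order is increasing, and both fail if it is decreasing.
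In every case, $\rho \leftrightarrow \rho'$ holds.
\end{proof}

If $U$ is finitely axiomatized, this predicate satisfies (A1), since cut-free derivations translate into Hilbert-style proofs with an elementary increase in size.
Hence (A2) cannot be omitted from Theorem \ref{Main}.

If $U$ is $\PA$, let $\CF_x(\varphi)$ refer to derivations of $\Gamma \Rightarrow \varphi$ for finite sets $\Gamma$ of axioms.
The induction axiom for $\theta$ with respect to a variable not occurring in $\theta$ can replace $\theta \lor \neg \theta$ in Lemma \ref{Sim}.1.
So all cuts can be simulated with an elementary increase in size, and the predicate of Proposition \ref{GS} satisfies both (A1) and (A2).
Hence finite axiomatizability cannot be omitted either.

In particular, a proof of non-uniqueness for the usual predicate of $\PA$ would have to use finer information about the sizes of proofs than ours does.
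The original questions stand in that case.

\begin{prob}
Let $\PR$ be the Rosser provability predicate of a usual Hilbert-style proof predicate of $\PA$.
Are all its Rosser sentences equivalent in $\PA$?
Is $({\bf K})$ in $\PL(\PR)$?
\end{prob}

The sentences $\rho_n$ of Theorem \ref{Main} are equivalent in $T$ to $\Pi_1$ sentences, but they contain valid subformulas of growing complexity.
Also, Theorem \ref{Modal} gives only negative information about the provability logic.
This suggests the following questions.

\begin{prob}
Let $\Prf$ be the proof predicate of cut-free $\LK$ for a finite axiomatization of ${\sf I}\Sigma_1$, with a usual G\"odel numbering.
\begin{enumerate}
	\item Are there two inequivalent Rosser sentences which are syntactically $\Pi_1$?
	\item What is $\PL(\PR)$? Does it contain $\Box p \to \Box \Box p$?
\end{enumerate}
\end{prob}

\end{document}
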